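\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{nosep,label=\rm(\roman*)}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}

\begin{document}
\title[ADC lattices over local fields]{An elementary classification of ADC
quadratic lattices over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of He's classification and enumeration of the ADC
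quadratic lattices of rank at most three over a non-archimedean local field of
characteristic not $2$. The proof allows arbitrary dyadic ramification. It uses
neither bases of norm generators nor any earlier criterion for representation
or universality of lattices. Its two main steps are to split off a binary
Eisenstein form, and to pass from an approximate representation to an exact one
by intersecting a quadric with a line.
\end{abstract}
\maketitle

\section{Introduction}
An argument of Aubry, Davenport and Cassels shows that an integer which is a sum
of three rational squares is a sum of three integral squares. Clark \cite{Cl}
named the quadratic forms that behave in this way \textit{ADC forms}, and Clark
and Jagy \cite{CJ} studied their classification over $\mathbb{Z}$ and over
non-dyadic and $2$-adic local rings. Over a local field, a quadratic space of
dimension at least four represents every element, so in these ranks ADC means
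universal. Universal lattices were determined by Xu and Zhang \cite{XZ} in the
non-dyadic case and in ranks at most three, and by Beli \cite{Be20} in the
general dyadic case. He \cite[Theorems 1.2, 1.9 and 1.18]{He26} completed the
local theory by classifying and counting the ADC lattices of rank at most three.

For a general dyadic field, the only proof of this classification known to us is
the one in \cite{He26}. It is a case analysis of invariants attached to bases of
norm generators (BONGs). It depends on Beli's representation theorem
\cite{Be19}, his isometry theorem \cite{Be10} and his universality criterion
\cite{Be20}, and on the BONG descriptions of maximal lattices in \cite{He25,HH}.

In this paper we prove the same classification and counting formulas from
Hensel's lemma, Witt's theorem and the textbook facts stated in Section
\ref{sec:overview}. A ternary ADC lattice contains vectors $x$ and $y$ whose
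values have orders $0$ and $1$. Apart from two easy cases, a pair $x,y$ whose
inner product has the least possible order spans an orthogonal summand, and the
form on this summand is an Eisenstein polynomial. Such a form represents every
integer to a known precision. We remove the remaining error by moving along a
line: a secant in the anisotropic case, and an isotropic line otherwise. The
secant argument also shows that an anisotropic ternary ADC lattice is determined
by its discriminant, which gives the count. We do not revisit the global
applications or the density and mass formulas of \cite{He26}.

Several ingredients have earlier sources. Lemma \ref{lem:secant} uses the
product of the roots of a quadratic equation as in the
Aubry--Davenport--Cassels argument (see \cite{Da}), although no descent is
involved. Lemma \ref{lem:Eis} is classical in substance: it combines the
domination principle \cite{Ri} with the computation of the conductor of a
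ramified quadratic extension (see \cite[Chapter V, \S3]{Se} and
\cite[Lemma 3]{Hs}). Solving for the coefficient of an isotropic vector occurs
in \cite[Lemma 2.15]{XZ}. The elements on which we test the ADC property are
similar to those used in \cite[\S2]{Be20} and \cite[\S5]{He26}. All of these
ingredients are proved below in the form in which we need them.

\medskip
\noindent\textbf{Local settings.}
Throughout, $F$ is a non-archimedean local field of characteristic not $2$, with
valuation ring $\OO$, maximal ideal $\pp=\pi\OO$ and normalized valuation
$\ord$. Put $q=|\OO/\pp|$ and $e=\ord 2$. Fix $\Delta=1-4\rho$, with
$\rho\in\OO^\times$, such that $X^2+X+\rho$ is irreducible modulo $\pp$. Let
$\UU$ be a set of representatives of $\OO^\times/\OO^{\times2}$ that contains
$1$ and $\Delta$. Its other members $\delta$, which exist only for dyadic $F$,
are chosen so that $d(\delta):=\ord(\delta-1)$ is odd and less than $2e$
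\cite[\S63A]{OM}. For these we put $\delta^\#=1+4\rho(\delta-1)^{-1}$, a unit.

\medskip
\noindent\textbf{Lattice settings.}
All quadratic spaces and lattices are non-degenerate. We write $Q$ for the
quadratic map and $b(x,y)=Q(x+y)-Q(x)-Q(y)$, so that $b(x,x)=2Q(x)$. Diagonal
spaces and lattices are denoted by $[a_1,\ldots,a_n]$ and
$\langle a_1,\ldots,a_n\rangle$, and $M^{(c)}$ is $M$ with the form $cQ$. The
symbol $(\alpha,\beta,\gamma)$ denotes the binary lattice with form
$\alpha X^2+\beta XY+\gamma Y^2$. We put
\[
 cA(s,t)=(cs,2c,ct),\qquad \bH=(0,1,0),\qquad \bA=(1,1,\rho).
\]

\begin{defn}
A lattice $M$ is \textit{integral} if $Q(M)\subseteq\OO$, and \textit{maximal}
if it is maximal among the integral lattices on $FM$. It is \textit{ADC} if
$Q(M)=Q(FM)\cap\OO$.
\end{defn}

In the following statements $M$ is an integral lattice.

\begin{thm}\label{thm:binary}
Suppose that $\rank M\in\{1,2\}$. Then $M$ is ADC if and only if either $M$ is
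maximal, or $F$ is dyadic and
\[
 M\cong 2^{-1}\pi^{\nu}A(2\pi^{-1},2\rho\pi),\qquad \nu\in\{1,2\}.
\]
These last two lattices are not maximal.
\end{thm}

\begin{thm}\label{thm:ternary}
Suppose that $\rank M=3$. Then $M$ is ADC if and only if one of the following
holds, where $\varepsilon\in\UU$ and $\nu\in\{1,2\}$.
\begin{enumerate}[label=\rm(\alph*)]
\item $M$ is maximal.
\item $M\cong\bH\perp\langle\varepsilon\pi^h\rangle$ with $h\ge2$.
\item $F$ is dyadic, $FM$ is anisotropic, and
\[
 M\cong\langle\Delta^{\nu-1},-\Delta^{\nu-1}\delta\pi,\varepsilon\pi^k\rangle
\]
with $\delta\in\UU$ and $k\in\{1,2\}$.
\item $F$ is dyadic and
\[
 M\cong(\delta^\#)^{\nu-1}\pi^{-l}A(\pi^l,-(\delta-1)\pi^{-l})
 \perp\langle\varepsilon\pi^k\rangle
\]
with $\delta\in\UU\setminus\{1,\Delta\}$, $2l=d(\delta)-1$ and $k\in\{0,1\}$.
\end{enumerate}
The lattices in {\rm(b)} and {\rm(c)} are not maximal. A lattice in {\rm(d)} is
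maximal if and only if it is isometric to
$2^{-1}\pi A(2,2\rho)\perp\langle\Delta\varepsilon'\rangle$ for some
$\varepsilon'\in\UU$.
\end{thm}

\begin{re}
These statements agree with Theorems 4.1, 4.2, 5.1 and 5.2 in the body of
\cite{He26}. The versions in its introduction contain two slips. In
\cite[Theorem 1.2(iii)]{He26} the range of $\nu$ is printed as $\{0,1\}$, but
$\nu=0$ gives a non-integral lattice. In \cite[Theorem 1.9(ii)(c)]{He26}
anisotropy is omitted. It is needed, since the isotropic $\mathbb{Z}_2$-lattice
$\langle1,2,-2\rangle$ does not represent $5$ modulo $8$.
\end{re}

\begin{thm}\label{thm:count}
The numbers of isometry classes of ADC lattices of rank at most three are as
follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\upshape
\begin{tabular}{l|c|c|c}
 & maximal & non-maximal, $e=0$ & non-maximal, $e\ge1$\\ \hline
rank $1$ & $4q^e$ & $0$ & $0$\\
rank $2$ & $8q^e-1$ & $0$ & $2$\\
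rank $3$, isotropic & $4q^e$ & $\infty$ & $\infty$\\
rank $3$, anisotropic & $4q^e$ & $0$ & $(4e+2)q^e$
\end{tabular}
\end{center}
\end{thm}

Section \ref{sec:overview} states the facts that we quote. Section
\ref{sec:Eis} treats Eisenstein lattices and the secant argument, and Section
\ref{sec:ternary} applies them to ternary lattices. Theorems \ref{thm:binary},
\ref{thm:ternary} and \ref{thm:count} are deduced in Section \ref{sec:main}.

\section{A brief overview of the local theory}\label{sec:overview}
Let $(\ ,\ )_\pp$ be the Hilbert symbol. For $D\in F^\times$, the non-zero
values of $X^2-DY^2$ form the group $G(D)=\{g\in F^\times\mid(g,D)_\pp=1\}$.

\begin{prop}[{\cite[\S63]{OM}}]\label{prop:spaces}
The following statements hold.
\begin{enumerate}
\item $|\UU|=2q^e$. If $F$ is dyadic, then $1$, $\Delta$ and $1+\pi^{2e-1}$ lie
in distinct square classes.
\item The Hilbert symbol is a non-degenerate symmetric bilinear pairing on
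$F^\times/F^{\times2}$, and $(a,\Delta)_\pp=(-1)^{\ord a}$.
\item The binary spaces of determinant $-D$ are the spaces
$[\alpha,-\alpha D]$. The non-zero values of such a space form the coset
$\alpha G(D)$, and for fixed $D$ this coset determines the space.
\item There are exactly two ternary spaces of each determinant. One is isotropic
and represents every element. The other is anisotropic and represents all square
classes but one.
\end{enumerate}
\end{prop}

We normalize the discriminant of a lattice $M$ with basis $(x_i)$ by
\[
 D(M)=-\det(b(x_i,x_j))\quad\text{in rank }2,\qquad
 D(M)=-\tfrac12\det(b(x_i,x_j))\quad\text{in rank }3.
\]
It is well defined modulo $\OO^{\times2}$. The lattice
$N=(\alpha,\beta,\gamma)$ has $D(N)=\beta^2-4\alpha\gamma$, and
$D(N\perp\langle c\rangle)=cD(N)$. In both ranks $D(M)$ is a polynomial over
$\mathbb{Z}$ in the coefficients of the form, so it lies in $\OO$ when $M$ is
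integral. Passing to a sublattice of index $q^n$ adds $2n$ to its order. Hence
an integral lattice with $\ord D(M)\le1$ is maximal.

\begin{prop}\label{prop:lattices}
Let $M$ be an integral lattice.
\begin{enumerate}
\item $M$ lies in a maximal lattice on $FM$, and all maximal lattices on $FM$
are isometric \cite[82:18, 91:2]{OM}.
\item If $u,v\in M$ and $b(u,v)^2-4Q(u)Q(v)$ is a unit, then $\OO u+\OO v$ is an
orthogonal summand of $M$ isometric to $\bH$ or $\bA$
\cite[82:15, 92:1, 93:11]{OM}.
\end{enumerate}
\end{prop}

By the choice of $\rho$, we have
\begin{equation}\label{eq:A}
 \ord(X^2+XY+\rho Y^2)=2\min\{\ord X,\ord Y\}\qquad(X,Y\in F).
\end{equation}

\begin{lem}\label{lem:maximal}
Every maximal lattice is ADC. The maximal ternary lattices are
\[
 \bH\perp\langle\varepsilon\rangle,\quad \bH\perp\langle\varepsilon\pi\rangle,
 \quad\bA\perp\langle\varepsilon\pi\rangle,\quad
 \bA^{(\pi)}\perp\langle\varepsilon\rangle\qquad(\varepsilon\in\UU).
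\]
An anisotropic integral ternary lattice $M$ is maximal if and only if
$\ord D(M)\le2$.
\end{lem}
\begin{proof}
A vector with value in $\OO$ lies in some integral lattice on the whole space,
so the first assertion follows from Proposition \ref{prop:lattices}(i).

The four families have discriminants of orders $0,1,1,2$. The first two are
therefore maximal. In the last two, the non-zero values of the two summands have
orders of opposite parity. By \eqref{eq:A}, these lattices are anisotropic and
contain every vector with value in $\OO$. By Proposition \ref{prop:spaces}(iv),
every ternary space occurs, so the list is complete. For the last assertion,
embed $M$ in a maximal lattice and compare discriminants.
\end{proof}

\section{Representations by Eisenstein lattices}\label{sec:Eis}
\begin{defn}
A lattice $N=\OO x+\OO y$ is \textit{Eisenstein} if the basis $x,y$ can be
chosen so that $\alpha=Q(x)$ is a unit, $\beta=b(x,y)\in\pp$, and $\gamma=Q(y)$
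has order $1$. We put
\[
 f(N):=\ord D(N)=\min\{2\ord\beta,\ 2e+1\}.
\]
\end{defn}
The values taken by $f(N)$ are $2,4,\ldots,2e$ and $2e+1$. It is even exactly
when $\beta\mid2$, and then $F$ is dyadic. If it is odd, then $\beta\in2\pp$,
and by completing the square we may take $\beta=0$.

\begin{lem}\label{lem:Eis}
Let $N$ be Eisenstein, and put $W=FN$, $f=f(N)$ and $G=G(D(N))$.
\begin{enumerate}
\item $\ord Q(Xx+Yy)=\min\{2\ord X,2\ord Y+1\}$ for $X,Y\in F$. Hence $W$ is
anisotropic, and $\{w\in W\mid Q(w)\in\fa\}$ is a lattice for each fractional
ideal $\fa$. For $\fa=\OO$ this lattice is $N$, so $N$ is maximal.
\item $2\ord b(w,w')\ge\ord Q(w)+\ord Q(w')+f-1$ for $w,w'\in W$.
\item For each $a\in F^\times$ there is $w\in W$ with $Q(w)-a\in a\pp^{f-1}$.
\item $1+\pp^f\subseteq G$, but some unit $\eta$ with $\ord(\eta-1)\ge f-1$ is
not in $G$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We may assume $XY\ne0$. The orders of $\alpha X^2$ and $\gamma Y^2$ are
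distinct, and the order of $\beta XY$ exceeds their average.

(ii) The inequality holds for $w,w'\in\{x,y\}$, because $f\le2e+1$ and
$f\le2\ord\beta$. The general case follows from bilinearity and (i).

(iii) If $F$ is non-dyadic, then $f=1$ and we take $w=0$. If $F$ is dyadic,
every unit is a square modulo $\pp$. So for each $r\in F^\times$, some multiple
$w_r$ of $x$ or of $y$ satisfies $Q(w_r)-r\in r\pp$. Start with $w=w_a$, and put
$r=a-Q(w)\in a\pp$. If $\ord r<\ord a+f-1$, then (ii) gives $b(w,w_r)\in r\pp$,
so replacing $w$ by $w+w_r$ increases $\ord r$. After finitely many steps,
$r\in a\pp^{f-1}$.

(iv) According as $f$ is odd or even, use
\[
 Q(x+2Tx)=\alpha+4\alpha(T+T^2)\quad\text{or}\quad
 Q(x+\beta Ty)=\alpha+\beta^2(T+\gamma T^2).
\]
By Hensel's lemma this polynomial takes every value in $\alpha+\pp^f$, so
$1+\pp^f\subseteq G$. If $F$ is non-dyadic, take $\eta=\Delta$. Otherwise
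$f\ge2$. Since $W$ is anisotropic, $G$ has index $2$. Apply (iii) to some
$a\notin\alpha G$ and take $\eta=Q(w)/a$.
\end{proof}

The next lemma finds an exact representation near an approximate one.

\begin{lem}\label{lem:secant}
Let $V$ be a quadratic space, $a\in Q(V)$ and $v_0\in V$. Then there is
$v\in V$ such that
\[
 Q(v)=a\quad\text{and}\quad Q(v-v_0)\in(Q(v_0)-a)\OO.
\]
\end{lem}
\begin{proof}
Choose $u$ with $Q(v_0+u)=a$. If $Q(u)=0$, take $v=v_0+u$. Otherwise the
quadratic polynomial $Q(v_0+Tu)-a$ has the roots $1$ and
$\lambda=(Q(v_0)-a)/Q(u)$. Since
\[
 Q(u)\,Q(\lambda u)=(Q(v_0)-a)^2,
\]
one of $v_0+u$ and $v_0+\lambda u$ has the required properties.
\end{proof}

\begin{lem}\label{lem:key}
Let $V=W\perp Fz$ be anisotropic, where $W$ is spanned by an Eisenstein lattice,
and put $c=Q(z)$. For all $a\in Q(V)$ and $s\in F$, there are $w\in W$ and
$t\in F$ such that
\[
 a=Q(w)+ct^2\quad\text{and}\quad Q(w)\in(a-cs^2)\OO.
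\]
\end{lem}
\begin{proof}
Put $\fa=(a-cs^2)\OO$. We may assume $\fa\ne0$. With $f$ as in Lemma
\ref{lem:Eis}, part (iii) of that lemma gives $w_0\in W$ with
$Q(w_0)\equiv a-cs^2\pmod{\fa\pp^{f-1}}$. In particular $Q(w_0)\in\fa$. Lemma
\ref{lem:secant}, applied to $v_0=w_0+sz$, gives a vector $v=v_0+w_1+t_1z$ with
$w_1\in W$ such that
\[
 Q(v)=a\quad\text{and}\quad Q(w_1)+ct_1^2\in\fa\pp^{f-1}.
\]
If $Q(w_1)\notin\fa$, then $-ct_1^2\in Q(w_1)(1+\pp^f)$. By Lemma
\ref{lem:Eis}(iv) this is a non-zero value of $W$, contrary to the anisotropy of
$V$. So $Q(w_1)\in\fa$, and Lemma \ref{lem:Eis}(i) shows that $w=w_0+w_1$ and
$t=s+t_1$ are as required.
\end{proof}

\section{Ternary ADC lattices over local fields}\label{sec:ternary}
In this section $M$ is an integral ternary lattice. We prove the following three
results in turn.

\begin{thm}\label{thm:split}
If $M$ is ADC, then $M\cong N\perp\langle c\rangle$, where one of the following
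holds.
\begin{enumerate}
\item $N=\bH$.
\item $N=\bA$ and $\ord c\le1$, so that $M$ is maximal.
\item $N$ is Eisenstein, and $c\in\pp$ if $f(N)$ is odd.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:criterion}
Let $M=N\perp\langle c\rangle$ with $N$ Eisenstein, and put $f=f(N)$ and
$k=\ord c$. Assume that $k\ge1$ if $f$ is odd. Then $M$ is ADC if and only if
one of the following holds.
\begin{enumerate}
\item $f$ is even and $k\le1$.
\item $f$ is odd, $FM$ is anisotropic, and either $k=1$, or $k=2$ and $F$ is
dyadic.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:unique}
Two anisotropic ternary ADC lattices with the same discriminant modulo
$\OO^{\times2}$ are isometric.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:split}]
By Proposition \ref{prop:spaces}(iv), $M$ has values of orders $0$ and $1$. If
Proposition \ref{prop:lattices}(ii) applies to some pair of vectors, then (i) or
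(ii) holds: by \eqref{eq:A}, the lattice $\bA\perp\langle c\rangle$ has no value
of order $1$ when $c\in\pp^2$. So assume that
\begin{equation}\label{eq:deg}
 b(u,v)^2\equiv4Q(u)Q(v)\pmod\pp\qquad\text{for all }u,v\in M.
\end{equation}
Put $P=\{v\in M\mid Q(v)\in\pp\}$. Then $b(M,P)\subseteq\pp$. Among the pairs
$x,y\in M$ with $\ord Q(x)=0$ and $\ord Q(y)=1$, choose one for which
$\beta=b(x,y)$ has the least order. The lattice $N=\OO x+\OO y$ is Eisenstein.
For $v\in M$, the quadratic polynomial $Q(v+Tx)$ has discriminant zero modulo
$\pp$ by \eqref{eq:deg}, so it has a root in the finite field $\OO/\pp$. Thus
$M=\OO x+P$.

We claim that
\begin{equation}\label{eq:min}
 b(x,v),\ b(y,v)\in\beta\OO\qquad\text{for all }v\in P.
\end{equation}
This is clear if $\ord\beta=1$, so let $\beta\in\pp^2$. Since $Q(x+v)$ is a
unit, minimality applied to the pair $x+v,y$ gives $b(y,v)\in\beta\OO$. Hence
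$Q(y+v)\equiv Q(y)+Q(v)\pmod{\pp^2}$, so $Q(v)$ or $Q(y+v)$ has order $1$.
Minimality applied to $x,v$ or to $x,y+v$ now gives $b(x,v)\in\beta\OO$.

By \eqref{eq:min} and Cramer's rule, the orthogonal projection of $v\in P$ to
$FN$ has its coordinates with respect to $x,y$ in
$D(N)^{-1}(2\beta\OO+\beta^2\OO)$. They are integral, because
$D(N)\OO=\beta^2\OO$ if $\beta\mid2$, and $D(N)\OO=4\pp$ if $\beta\in2\pp$. So
the projection maps $M$ into $N$, and $M=N\perp\OO z$ for some $z$.

Finally, if $Q(z)$ is a unit, then $z+tx\in P$ for some unit $t$. By
\eqref{eq:min}, $\beta$ divides $b(x,z+tx)=2tQ(x)$, so $f(N)$ is even.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:criterion}]
Write $N=(\alpha,\beta,\gamma)$ in an Eisenstein basis and put $G=G(D(N))$. Let
$r\in\{k-1,k\}$ satisfy $r\equiv f\pmod2$. If $r\le0$, then (i) holds. So assume
$r\ge1$, and put
\[
 u=\pi^{r-f}D(N),\qquad a_0=c/u\in\OO,\qquad
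 S=\{\eta\in\OO^\times\mid\ord(\eta-1)\ge f-r\}.
\]
Note that $\ord u=r$ and $G(u)=G$. If $a=a_0\eta^{-1}$ with $\eta\in S$, and
$t\in\OO$, then
\[
 (a-ct^2)/a=1-\eta ut^2\equiv1-ut^2\pmod{\pp^f}.
\]
The right side is a unit in $G$, so $a-ct^2\in aG$ by Lemma \ref{lem:Eis}(iv).
Therefore $M$ represents no element of $a_0S$ outside $\alpha G$. Since $M$ is
ADC, neither does $FM$.

By Lemma \ref{lem:Eis}(iv), the group $S$ is not contained in $G$. So exactly
half of the square classes that meet $a_0S$ lie outside $\alpha G$. By
Proposition \ref{prop:spaces}(iv), $FM$ is anisotropic and $S$ meets only two
square classes.

Let $F$ be dyadic. If $r\ge2$, then $S\supseteq1+\pp^{2e-1}$, which meets at
least three square classes by Proposition \ref{prop:spaces}(i). Hence $r=1$, so
$f$ is odd and $k\le2$. If $F$ is non-dyadic, then $f=1$ and we may write
$M=\langle\alpha,\gamma,c\rangle$. For $k\ge2$ this lattice represents neither
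$\Delta\alpha$ nor $\Delta\gamma$, whereas $FM$ misses only one square class. So
$k=1$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:criterion}]
Write $M=N\perp\OO z$ with $Q(z)=c$, and let $a\in Q(FM)\cap\OO$ be non-zero.

\textbf{Case I: $FM$ is anisotropic and $k\le1$.}
Lemma \ref{lem:key} with $s=0$ gives $a=Q(w)+ct^2$ with $w\in FN$ and
$Q(w)\in\OO$. Then $w\in N$. Also $ct^2\in\OO$, so $t\in\OO$.

\textbf{Case II: $FM$ is anisotropic and $k=2$.}
Here $F$ is dyadic and $M\cong\langle\alpha,\gamma,c\rangle$, with entries of
orders $0,1,2$. Choose $s\in\OO$ with $a\equiv\alpha s^2\pmod\pp$. The plane
$[\gamma,c]$ is spanned by the Eisenstein lattice
$\langle c\pi^{-2},\gamma\rangle$. So Lemma \ref{lem:key}, applied to
$[\gamma,c]\perp[\alpha]$, gives
\[
 a=\alpha X^2+\gamma Y^2+cZ^2\quad\text{with}\quad\gamma Y^2+cZ^2\in\pp.
\]
As $\ord\gamma$ and $\ord c$ have opposite parity, both $\gamma Y^2$ and $cZ^2$
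lie in $\pp$. Hence $Y,Z\in\OO$, and then $X\in\OO$.

\textbf{Case III: $FM$ is isotropic.}
Here $f$ is even, $F$ is dyadic and $k\le1$. The space $FN$ represents $-c$, so
$-c=Q(y')$ for some $y'\in N$. Choose $x'\in N$ such that $\alpha'=Q(x')$ has
order $1-k$. By Lemma \ref{lem:Eis}(ii), $\beta'=b(x',y')\in\pp$. So $x'$ and
$y'$ span an Eisenstein lattice, which is maximal and thus equals $N$. Since $f$
is even, $\beta'\mid2$. We have
\begin{equation}\label{eq:linear}
 Q\bigl(Xx'+Tz+Y(y'+z)\bigr)=\alpha'X^2+cT^2+Y(\beta'X+2cT).
\end{equation}
The lattice $\langle\alpha',c\rangle$ is Eisenstein, with discriminant of order
$2e+1$. By Lemma \ref{lem:Eis}(iii) and (i), there are $X,T\in\OO$ such that
$a'=\alpha'X^2+cT^2$ satisfies $a-a'\in4a\OO=4a'\OO$. Choose the sign of $T$ so
that $\ell=\beta'X+2cT$ divides $\beta'X-2cT$. Then $\ell$ divides the sum
$2\beta'X$ and the difference $4cT$. So $\ell$ divides $4X$ and $4cT$, hence
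$4a'$, hence $a-a'$. Thus \eqref{eq:linear} equals $a$ for some $Y\in\OO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $M$ and $M'$ be the two lattices. By Proposition \ref{prop:spaces}(iv),
$FM\cong FM'$. If $\ord D(M)\le2$, both lattices are maximal by Lemma
\ref{lem:maximal}, and we are done. Otherwise, Theorems \ref{thm:split} and
\ref{thm:criterion} show that $F$ is dyadic and that
$M=N\perp\OO z$ and $M'\cong N'\perp\langle c'\rangle$ are of the forms in
Theorem \ref{thm:criterion}. Put $c=Q(z)$. The possible pairs $(f,k)$ are
\begin{equation}\label{eq:pairs}
 (2,0),\ (2,1),\ \ldots,\ (2e,0),\ (2e,1),\ (2e+1,1),\ (2e+1,2).
\end{equation}
Their sums are $2,3,\ldots,2e+3$, each occurring once. Since $f+k=\ord D(M)$,
the lattices $M$ and $M'$ have the same pair $(f,k)$.

Put $j=2e+1-f$ if $f$ is even, and $j=1$ if $f$ is odd. Then
\[
 D(N)/D(N')\in(1+\pp^j)\OO^{\times2}.
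\]
For even $f$ this follows from $D(N)=\beta^2(1-4\alpha\gamma\beta^{-2})$ and the
same formula for $N'$. For odd $f$ it holds because every unit is a square
modulo $\pp$. As $M$ and $M'$ have the same discriminant, we may multiply $c'$
by the square of a unit so that $c'-c\in\pp^{k+j}$.

Lemma \ref{lem:key}, with $a=c'$ and $s=1$, gives $v=w+tz$ with $w\in FN$,
$Q(v)=c'$ and $Q(w)\in\pp^{k+j}$. Then $w\in N$ and $t$ is a unit, so $v\in M$.
For $n\in N$, Lemma \ref{lem:Eis}(ii) gives
\[
 2\ord b(v,n)=2\ord b(w,n)\ge k+j+f-1\ge2(e+k)-1,
\]
where the last step uses $k\le1$ for even $f$ and $k\le2$ for odd $f$. Also
$b(v,z)=2ct$. Hence $b(v,M)\subseteq2c'\OO$, and so $M=K\perp\OO v$ for some
$K$. By Witt's theorem $FK\cong FN'$, so $K$ embeds in $N'$ by Lemma
\ref{lem:Eis}(i). Their discriminants have the same order. Therefore
$K\cong N'$ and $M\cong M'$.
\end{proof}

\section{Proof of Main Results}\label{sec:main}
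\begin{proof}[Proof of Theorem \ref{thm:binary}]
For $M=\langle c\rangle$, being ADC and being maximal both mean $\ord c\le1$.
Let $M$ be binary. Maximal lattices are ADC by Lemma \ref{lem:maximal}, so we
must find the other ADC lattices.

Suppose that $FM$ has non-zero values of both even and odd order. If $M$ is ADC,
it contains $x,y$ with $\ord Q(x)=0$ and $\ord Q(y)=1$. The lattice
$\OO x+\OO y$ is Eisenstein or has unit discriminant. It is therefore maximal
and equals $M$.

Otherwise, Proposition \ref{prop:spaces}(ii) and (iii) show that $FM$ is
isometric to $F\bA$ or $F\bA^{(\pi)}$. The non-zero values of $F\bA$ have even
order, so scaling by $\pi$ does not affect which lattices on it are integral,
maximal or ADC. We may thus assume $FM=F\bA$. Let $x,y$ be the defining basis of
$\bA$.

If $M$ is ADC, it represents $1$, and by Witt's theorem we may assume $x\in M$.
By \eqref{eq:A}, $M\subseteq\bA$. Hence
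\[
 M=\OO x+\pp^ny\cong(1,\pi^n,\rho\pi^{2n})\qquad\text{for some }n\ge0.
\]
This lattice must represent all units, and its values are squares modulo
$\pp^n$. If $F$ is non-dyadic, $\Delta$ is not a square modulo $\pp$. If $F$ is
dyadic, $1+\pi$ is not a square modulo $\pp^2$. So either $M=\bA$ is maximal, or
$F$ is dyadic and $n=1$.

Conversely, let $F$ be dyadic and $M=\OO x+\pp y$, which is not maximal. Given
$a\in Q(FM)\cap\OO$, choose $s\in\OO$ with $s^2\equiv a\pmod\pp$. Lemma
\ref{lem:secant} gives $v$ with $Q(v)=a$ and $Q(v-sx)\in\pp$. By \eqref{eq:A},
$v-sx\in\pp x+\pp y$, so $v\in M$. Thus $M$ is ADC. Finally, $(1,\pi,\rho\pi^2)$
scaled by $\pi^{\nu-1}$ is $2^{-1}\pi^\nu A(2\pi^{-1},2\rho\pi)$.
\end{proof}

The next lemma identifies the binary summands in Theorem \ref{thm:ternary}. It
recovers part of the list of maximal lattices in \cite{HH}.

\begin{lem}\label{lem:list}
Let $F$ be dyadic. Up to isometry, the Eisenstein lattices with odd $f$ are
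\[
 \langle\Delta^{\nu-1},-\Delta^{\nu-1}\delta\pi\rangle\qquad(\delta\in\UU),
\]
and those with even $f$ are
\[
 (\delta^\#)^{\nu-1}\pi^{-l}A(\pi^l,-(\delta-1)\pi^{-l})\qquad
 (\delta\in\UU\setminus\{1,\Delta\},\ 2l=d(\delta)-1),
\]
where $\nu\in\{1,2\}$.
\end{lem}
\begin{proof}
These are the lattices $(1,0,-\delta\pi)$ and
$(1,2\pi^{-l},-(\delta-1)\pi^{-2l})$, scaled by units. They are Eisenstein, with
discriminants $4\delta\pi$ and $4\delta\pi^{-2l}$. In the first family,
$(\Delta,\delta\pi)_\pp=-1$. In the second, $\xi=1-\delta/\Delta$ has odd order
$d(\delta)$, and $\delta^\#=\Delta\xi/(1-\delta)$. Using $(1-a,a)_\pp=1$ for
$a=\delta$ and $a=\delta/\Delta$, we get
\[
 (\delta^\#,\delta)_\pp=(\xi,\delta)_\pp=(\xi,\Delta)_\pp=-1.
\]
By Proposition \ref{prop:spaces}(iii), the listed lattices therefore span all
binary spaces of determinant $-D$ with $D\notin F^{\times2}\cup\Delta
F^{\times2}$. The space of any Eisenstein lattice is among these, since it is
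anisotropic and has values of orders $0$ and $1$. By Lemma \ref{lem:Eis}(i), an
Eisenstein lattice is determined by its space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ternary}]
Maximal lattices are ADC. So are the integral lattices
$\bH\perp\langle c\rangle$, because $Q(\bH)=\OO$, and they fall under (a) or
(b). By Theorem \ref{thm:split}, every other ADC lattice is given by Theorem
\ref{thm:criterion}. If $F$ is non-dyadic, the lattices in that theorem are
anisotropic with $f=k=1$, so they are maximal by Lemma \ref{lem:maximal}. If $F$
is dyadic, Lemma \ref{lem:list} shows that its cases (i) and (ii) are exactly
(d) and (c).

The lattices in (b) are isotropic with $\ord D(M)\ge2$. Those in (c) have
$\ord D(M)\ge4$, and those in (d) have $\ord D(M)\ge2$. By Lemma
\ref{lem:maximal}, the maximal lattices with $\ord D(M)\ge2$ are exactly the
lattices $\bA^{(\pi)}\perp\langle\varepsilon\rangle$, which are anisotropic and
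have $\ord D(M)=2$. Since $\bA^{(\pi)}=2^{-1}\pi A(2,2\rho)$, the assertions on
maximality follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Classes of maximal lattices correspond to classes of spaces, so the first column
follows from Proposition \ref{prop:spaces}. Theorem \ref{thm:binary} gives the
other entries in ranks $1$ and $2$; its two exceptional lattices are not
isometric, as only one represents a unit. The lattices
$\bH\perp\langle\pi^h\rangle$ with $h\ge2$ have distinct discriminants, which
gives the isotropic ternary entries. For $e=0$, Theorem \ref{thm:ternary} shows
that anisotropic ternary ADC lattices are maximal.

Let $e\ge1$. By Theorem \ref{thm:unique}, it remains to count the discriminants
of non-maximal anisotropic ternary ADC lattices. By Lemma \ref{lem:maximal} and
\eqref{eq:pairs}, their orders lie between $3$ and $2e+3$. Conversely, let $D_0$
have order in this range, and write $\ord D_0=f+k$ with $(f,k)$ in
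\eqref{eq:pairs}. Choose an Eisenstein lattice $N$ with $f(N)=f$, and put
$c=D_0/D(N)$. By Lemma \ref{lem:Eis}(iv) there is a unit outside $G(D(N))$.
After scaling $N$ by this unit if necessary, $FN$ does not represent $-c$. Then
$N\perp\langle c\rangle$ is anisotropic of discriminant $D_0$. It is ADC by
Theorem \ref{thm:criterion}, and non-maximal by Lemma \ref{lem:maximal}. The
required number is thus $(2e+1)|\UU|=(4e+2)q^e$.
\end{proof}

\end{document}
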